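\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[On zeta values and Leopoldt--Schneider defects]
{On zeta values and Leopoldt--Schneider defects in cyclotomic towers}
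\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the failure of the conjectures of Leopoldt and Schneider in cyclotomic towers, uniformly in the base field.
The relative defects, summed over all weights and all layers, are at most a constant times the logarithm of the root discriminant.
For a class of characters of real quadratic and totally real cubic fields, we also give an explicit layer beyond which the twisted $p$-adic $L$-functions have no zero in $\Z_p$.
The vanishing of $\mu$-invariants is not assumed.
\end{abstract}
\maketitle

\section{Introduction}

The equivariant Tamagawa number conjecture for a Tate motive over a CM-field splits into a critical and a non-critical component.
Atsuta \cite{At} has constructed zeta elements in the critical component for every weight $j\geq1$, under an unramifiedness hypothesis at $p$.
The period isomorphism used there exists because a certain second Galois cohomology group vanishes.
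In the non-critical component this vanishing is an open problem, and it is the first obstacle to treating that component in the framework of \cite{BKS}.

Let $p$ be an odd prime. For a number field $L$, let $G_{L,S}$ be the Galois group of its maximal extension unramified outside $p\infty$, and put
\[
\delta_j(L):=\dim_{\Q_p}H^2(G_{L,S},\Q_p(1-j))\qquad(j\geq1).
\]
Then $\delta_1(L)$ is the Leopoldt defect.
For $j\geq2$, global duality and the work of Soul\'e \cite{So} identify $\delta_j(L)$ with the dimension of the kernel of the $p$-adic regulator on $K_{2j-1}(L)\otimes\Q_p$.
The conjectures of Leopoldt and Schneider \cite{Sc} predict that $\delta_j(L)=0$.

For $j=1$, transcendence theory settles the abelian case \cite{Br}. In general it shows that the regulator has at least half of the expected rank \cite{Wa,Ro}.
These methods do not apply to $j\geq2$.
Iwasawa theory shows that, for a fixed field, $\delta_j$ vanishes for almost all $j$ and is bounded in the cyclotomic tower \cite{Iw,Sc}.
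That bound is a $\lambda$-invariant. For abelian fields it can be estimated by the method of Ferrero and Washington \cite{FW}, but no such estimate is known for general fields.

In this paper we replace the $\lambda$-invariant by explicit functions of the discriminant.
This falls short of the conjectures themselves. We do not prove Leopoldt's conjecture for any new field, nor do we construct the non-critical zeta elements.
What is new is the uniformity of the statements below.

\subsection{Main results}

We write $d_L$ for the degree of $L$ and $D_L$ for the absolute value of its discriminant. We put
\[
\ell(L):=\frac{\log D_L}{d_L\log p},
\]
so that the root discriminant of $L$ is $p^{\ell(L)}$.
Let $L_n$ be the $n$-th layer of the cyclotomic $\Z_p$-extension of $L$.

\begin{thm}\label{thm:sum}
Let $K$ be a number field containing $\mu_p$.
\begin{itemize}
\item[(1)] If no $p$-adic prime splits in $K_1/K$, then
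\[
\sum_{j\geq1}\sum_{n\geq1}\frac{\delta_j(K_n)}{[K_n:\Q]}\leq5\,\ell(K).
\]
\item[(2)] If $K$ is a CM-field, then
\[
\sum_{j\geq1}\sum_{n\geq0}\frac{\delta_j(K_n)}{[K_n:\Q]}\leq\frac32\,\ell(K).
\]
\item[(3)] If $K$ is a CM-field with exactly $p^a$ roots of unity of $p$-power order, then for all $j\geq1$ and $0<\eta\leq1/2$,
\[
\delta_j(K)\leq\frac{(1/2+\eta)\,\ell(K)+C_\eta}{a}\cdot\frac{d_K}{2},
\]
where $C_\eta$ depends only on $\eta$.
\end{itemize}
\end{thm}

For a totally real field $M$ we have $\ell(M(\mu_{p^a}))\leq\ell(M)+a$.
Thus (3) gives an asymptotic analogue of Waldschmidt's half-rank bound in every weight, as soon as $a$ is large compared with $1+\ell(M)$.
Statement (1) replaces one half by $1-\epsilon$ outside a bounded number of exceptions.

\begin{cor}\label{cor:tower}
Let $M$ be any number field in which $p$ is at most tamely ramified, and let $\epsilon>0$.
The number of pairs $(j,n)$ of positive integers with $\delta_j(M_n)>\epsilon[M_n:\Q]$ is at most
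$5(p-1)(\ell(M)+1)/\epsilon$.
\end{cor}

The bound does not involve the degree of $M$.
For example, it is the same for all finite subextensions of an infinite unramified extension. That extension need not be pro-$p$, solvable or $p$-adic analytic.

Theorem \ref{thm:sum} counts the exceptional layers but does not locate them. Our second main result locates them in some non-abelian cases.

We fix an isomorphism $\C\simeq\C_p$ and write $\omega$ for the Teichm\"uller character.
Let $k$ be a totally real field of degree $r$ in which $p$ is unramified.
Let $\xi\neq1$ be a ray class character of $k$ whose conductor $\ff$ is prime to $p$.
Choose $i\in\Z$ such that $\chi:=\xi\omega^i$ is totally odd, assuming that this is possible. Dirichlet characters are regarded as characters of $k$ through the norm.
Put $N:=D_k\,{\rm N}\ff$.

Write $L(s,\chi)=\sum_mc_mm^{-s}$, and let $E$ be the field generated by the $c_m$ with $p\nmid m$.
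We assume that $p$ is unramified in $E$, and write $g$ for the number of $p$-adic primes of $E$.
Let $\Psi_n$ be the set of Dirichlet characters of order $p^n$ and conductor $p^{n+1}$.

\begin{thm}\label{thm:nonvan}
There is an effectively computable $C$, depending only on $p$, such that
\[
L_p(s,\chi\omega\psi)\neq0\qquad\text{for all }s\in\Z_p\text{ and all }\psi\in\Psi_n
\]
in each of the following cases.
\begin{itemize}
\item[(1)] $r\leq2$, $g=1$ and $p^n\geq CN(\log N)^4$.
\item[(2)] $(r,g)\in\{(2,1),(2,2),(3,1)\}$ and $n\geq\exp(CN^2)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:small}
Let $F$ be a totally real field with $p\nmid D_F$, and put $K=F(\mu_p)$.
There is an effectively computable absolute constant $C$ such that $\delta_j(K_n)=\delta_j(K_{n-1})$ for all $j\geq1$ in each of the following cases.
\begin{itemize}
\item[(1)] $p=3$, $F$ is a quadratic extension of a real quadratic field, and $3^n\geq CD_F(\log D_F)^4$.
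\item[(2)] $n\geq\exp(CD_F^2)$, and either $p\in\{5,7\}$ and $F$ is a non-cyclic cubic field, or $p=3$ and $F$ is a quartic field with no quadratic subfield.
\end{itemize}
For $p$ and $F$ as in (1), we have $\sum_j\delta_j(K_n)\ll D_F(\log D_F)^5$ for every $n$.
\end{cor}

For these fields, Leopoldt's conjecture for the whole tower is thus equivalent to the conjecture for one explicit layer. The vanishing of their $\mu$-invariants is not known in general.

Both theorems compare the $p$-adic divisibility of a critical value with its archimedean size.
This comparison has long been used to bound the index of irregularity and $\mu$-invariants; see \cite{Was}.
For its use with elliptic curves see \cite{Ch}, and for recent progress on their $\mu$-invariants see \cite{Gr}.

In Theorem \ref{thm:nonvan}, a zero forces the coefficients of a Stickelberger element into a sparse lattice.
The functional equation expresses the same coefficients through Kloosterman sums.
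In case (1) they are too small to lie in the lattice.
When $g(r-1)=2$ the two scales coincide, and we show instead that the coefficients vary too continuously.
This last step is modelled on the fact that an integer-valued function of class $H^{1/2}$ on the circle is constant \cite{BN}. It uses equidistribution in the spirit of \cite{FW}.

\section{Preliminary}

Throughout, $\log_p$ is the real logarithm to base $p$, and $v_p$ is the valuation with $v_p(p)=1$.
We write $\Phi_m$ for the $m$-th cyclotomic polynomial.

\subsection{Fitting ideals}

Let $\Lambda\simeq\Z_p[[T]]$. For a prime element $P$, let $\kappa(P)$ be the fraction field of $\Lambda/(P)$.

\begin{lem}\label{lem:fitt}
Let $M$ be a finitely generated $\Lambda$-module. Let $P_1,\dots,P_t$ be pairwise non-associate prime elements, and put $e_\nu=\dim_{\kappa(P_\nu)}M\otimes\kappa(P_\nu)$.
If $\phi:\Lambda\to\OO$ is a surjection onto a discrete valuation ring, then
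\[
\sum_\nu e_\nu\ord_\OO\phi(P_\nu)\leq\log_p\#(M\otimes_\Lambda\OO).
\]
\end{lem}
\begin{proof}
A presentation matrix of $M$ has corank $e_\nu$ modulo $P_\nu$. Hence its maximal minors are divisible by $P_\nu^{e_\nu}$ in $\Lambda_{(P_\nu)}$.
As $\Lambda$ is factorial, $\Fitt^0_\Lambda(M)\subset(\prod_\nu P_\nu^{e_\nu})$.
Now apply $\phi$, and note that $\OO$ has residue field $\mathbb F_p$.
\end{proof}

\subsection{Archimedean estimates}

Let $\lambda\neq1$ be a primitive ray class character of a field $k$ of degree $r$, and put $Q=D_k{\rm N}\ff_\lambda$.
Rademacher's convexity bound \cite{Ra} states that, for $0<\eta\leq1/2$ and $-\eta\leq{\rm Re}\,s\leq1+\eta$,
\begin{equation}\label{convex}
|L(s,\lambda)|\leq\zeta(1+\eta)^r\Big(Q\,(|1+s|/2\pi)^r\Big)^{(1+\eta-{\rm Re}\,s)/2}.
\end{equation}

\begin{lem}\label{lem:size}
\begin{itemize}
\item[(1)] If $d_L\geq3$, the class number satisfies $h_L\leq D_L$.
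\item[(2)] If $K$ is a CM-field containing $\mu_p$, then $h_K^-\leq A_\eta^{d_K}D_K^{1/4+\eta/2}$, where $A_\eta$ depends only on $\eta\in(0,1/2]$.
\item[(3)] If $k$ is totally real, then $\#H^2(G_{k,S},\Z_p(2))\leq D_k^2$.
\end{itemize}
\end{lem}
\begin{proof}
(1) There are at most $x^2\zeta(2)^{d}$ ideals of norm at most $x$, where $d=d_L$.
Minkowski's bound therefore gives $h_L\leq(d!/d^d)^2(2\pi/3)^dD_L$. The factor in front of $D_L$ is less than $1$ for $d\geq3$.

(2) Put $Q=D_K/D_{K^+}$. The different of $K/K^+$ divides $\zeta_p-\zeta_p^{-1}$, so $Q^2\leq2^{d_K}D_K$.
The class number formula gives $h_K^-\leq2w_K\sqrt Q\,L(1,\chi_{K/K^+})$, where $w_K\leq2d_K^2$. Now use \eqref{convex}.

(3) By the odd part of the Birch--Tate conjecture, proved by Wiles \cite{Wi}, the order in question is the $p$-part of the integer $w_2(k)\zeta_k(-1)$.
This settles $k=\Q$. Let $r=d_k\geq2$.
The functional equation gives
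\[
|\zeta_k(-1)|=D_k^{3/2}(2\pi^2)^{-r}\zeta_k(2)\leq D_k^{3/2}12^{-r}.
\]
The prime power factors of $w_2(k)$ correspond to linearly disjoint real cyclotomic subfields of $k$. Comparing degrees gives $w_2(k)\leq24r^3\leq2\cdot12^r$.
Finally $2D_k^{3/2}\leq D_k^2$, since $D_k\geq5$.
\end{proof}

\section{Galois cohomology in the cyclotomic tower}

\subsection{Notation}\label{ss:H}

Let $K$ be a number field with exactly $p^a$ roots of unity of $p$-power order, where $a\geq1$.
Fix a topological generator $\gamma$ of $\Gamma=\Gal(K_\infty/K)$. Let $u\in1+p^a\Z_p$ be its image under the cyclotomic character.
Put $\Lambda=\Z_p[[\Gamma]]$ and
\[
H:=\varprojlim_nH^2(G_{K_n,S},\Z_p(1)).
\]
This is a finitely generated $\Lambda$-module.
Since $G_{K,S}$ has cohomological $p$-dimension at most two, for every $j\in\Z$ we have
\begin{equation}\label{descent}
H^2(G_{K_n,S},\Z_p(1-j))\simeq H/((u^{-j}\gamma)^{p^n}-1)H.
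\end{equation}
Kummer theory and class field theory give exact sequences
\begin{equation}\label{kummer}
0\to\Cl_S(K_n)\otimes\Z_p\to H^2(G_{K_n,S},\Z_p(1))\to B_n\to0,
\qquad B_n=\ker\Big(\bigoplus_{w\mid p}\Z_p\xrightarrow{\Sigma}\Z_p\Big),
\end{equation}
where $w$ runs over the $p$-adic primes of $K_n$; see \cite{NSW}.

\begin{defn}
For $j\geq1$ and $m\geq0$, we put
\[
P_{j,m}:=\Phi_{p^m}(u^{-j}\gamma),\qquad e_{j,m}:=\dim_{\kappa(P_{j,m})}H\otimes\kappa(P_{j,m}).
\]
\end{defn}

The $P_{j,m}$ are pairwise non-associate prime elements. By \eqref{descent},
\begin{equation}\label{delta}
\delta_j(K_n)=\sum_{m=0}^n\varphi(p^m)e_{j,m},
\qquad
\sum_{n\geq1}\frac{\delta_j(K_n)}{p^n}=\frac{e_{j,0}}{p-1}+\sum_{m\geq1}e_{j,m}.
\end{equation}

Suppose that $K$ is a CM-field with complex conjugation $c$.
The idempotent $\varepsilon_j=(1+(-1)^jc)/2$ annihilates $H^2(G_{K_n,S},\Q_p(1-j))$ for $j\geq1$, by \cite[Lemma 3.4(3)]{At}. (For such $j$ this group is unchanged when $S$ is enlarged.)
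Under \eqref{descent}, the $\varepsilon_j$-component corresponds to $H^+$.
Thus in the CM case $H$ may be replaced by $H^-$ in computing $e_{j,m}$ and $\delta_j(K_n)$.

\subsection{Proof of Theorem \ref{thm:sum}}

Let $s$ be the number of $p$-adic primes of $K$. Then $s\leq d_K/\varphi(p^a)$.

\begin{proof}[Proof of (1)]
Let $\phi:\Lambda\to\OO=\Z_p[\zeta_p]$ send $\gamma$ to $\zeta_p$.
By hypothesis $\Gamma$ acts trivially on $B_1$, so $\Phi_p(\gamma)$ acts on it as $p$.
By \eqref{descent}, \eqref{kummer} and Lemma \ref{lem:size}(1),
\[
\#(H\otimes_\Lambda\OO)\leq h_{K_1}p^s\leq D_{K_1}p^s.
\]
The element $\phi(P_{j,0})$ is a uniformizer.
For $m\geq1$ we have $\phi(P_{j,m})\equiv\Phi_{p^m}(\zeta_p)\equiv0\pmod p$.
Lemma \ref{lem:fitt} therefore gives
\[
\sum_{j\geq1}\Big(e_{j,0}+(p-1)\sum_{m\geq1}e_{j,m}\Big)\leq\log_pD_{K_1}+s.
\]
The different of $K_1/K$ divides $p$, so $\ell(K_1)\leq\ell(K)+1$.
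By \eqref{delta}, the sum in (1) is at most
\[
\frac p{p-1}(\ell(K)+1)+\frac1{(p-1)^2}\leq\frac32\ell(K)+\frac74\leq5\ell(K).
\]
The last inequality holds because $\ell(K)\geq\ell(\Q(\mu_p))\geq1/2$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\phi:\Lambda\to\Z_p$ send $\gamma$ to $u^{-1}$.
By \eqref{descent} with $j=-1$,
\[
H^-\otimes_\Lambda\Z_p\simeq H^2(G_{K,S},\Z_p(2))^+\simeq H^2(G_{K^+,S},\Z_p(2)).
\]
Every $\phi(P_{j,m})$ is divisible by $p$. Lemmas \ref{lem:fitt} and \ref{lem:size}(3) give
\begin{equation}\label{count}
\sum_{j\geq1}\sum_{m\geq0}e_{j,m}\leq2\log_pD_{K^+}\leq\log_pD_K.
\end{equation}
By \eqref{delta}, the sum in (2) is at most $\frac p{p-1}\ell(K)$.
\end{proof}

\begin{proof}[Proof of (3)]
The module $H^-/(u^{-j}\gamma-1)H^-$ surjects onto $\Z_p^{\delta_j(K)}$.
Since $u\equiv1\pmod{p^a}$, the module $H^-/(\gamma-1,p^a)H^-$ surjects onto $(\Z/p^a)^{\delta_j(K)}$.
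By \eqref{kummer}, its order is at most $h_K^-p^{as}$. Hence
\[
\delta_j(K)\leq\frac{\log_ph_K^-}a+\frac{d_K}{\varphi(p^a)}.
\]
We conclude by Lemma \ref{lem:size}(2) and $\varphi(p^a)\geq a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
The field $K=M(\mu_p)$ is tamely ramified at $p$. So $K_1/K$ is totally ramified at all $p$-adic primes.
Moreover $\ell(K)\leq\ell(M)+1$, $[K_n:M_n]\leq p-1$ and $\delta_j(M_n)\leq\delta_j(K_n)$.
Now apply Theorem \ref{thm:sum}(1).
\end{proof}

\section{Iwasawa theory over a totally real field}

In this section and the next we use the notation of Theorem \ref{thm:nonvan}, with $r\leq3$.
We fix $n\geq1$ and a primitive $p^n$-th root of unity $\zeta$. We put $q=p^{n+1}$ and $u=1+p$.
Let $\pp$ be the $p$-adic prime of $E$ determined by $\C\simeq\C_p$.

\subsection{The $p$-adic $L$-function}

The character $\chi\omega$ is non-trivial and at most tamely ramified above $p$. Hence it does not factor through $\Gal(k_\infty/k)$.
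By Deligne and Ribet \cite{DR}, there is a power series $G$, with coefficients in the ring of integers of a finite extension of $\Q_p$, such that
\begin{equation}\label{DR}
L_p(s,\chi\omega\psi)=G(\psi(u)^{-1}u^s-1),\qquad G(\psi(u)^{-1}-1)=L(0,\chi\psi)
\end{equation}
for all $\psi\in\bigcup_{m\geq1}\Psi_m$.
No Euler factor appears, since $\chi\psi$ is ramified at every $p$-adic prime.

By the theorem of Klingen and Siegel, $\sigma L(0,\chi\psi)=L(0,\chi^\sigma\psi^\sigma)$ for $\sigma\in\Gal(\overline\Q/\Q)$.
If $\sigma$ fixes $E$, the right hand side equals $L(0,\chi\psi^\sigma)$. Thus $L(0,\chi\psi)\in E(\zeta)$ for $\psi\in\Psi_n$.
It also follows that $G$ and any of its conjugates over $E_\pp$ agree at infinitely many points. Therefore $G\in\OO_{E_\pp}[[T]]$.

\begin{lem}\label{lem:int}
For $\psi\in\Psi_n$, we have $0\neq L(0,\chi\psi)\in\OO_E[\zeta]$.
\end{lem}
\begin{proof}
The value is non-zero because $\chi\psi$ is primitive and totally odd.
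It is integral above $p$ by \eqref{DR}, applied to every conjugate of $\chi\psi$.

Let $L/k$ be the extension cut out by $\chi\psi$.
By \cite{DR}, its Stickelberger element becomes integral after multiplication by any annihilator of $\mu_L$.
Choose $\sigma$ of order $p$ in an inertia group above $p$. Then $p^b(\sigma-1)$ annihilates $\mu_L$ for large $b$.
Hence $L(0,\chi\psi)$ is integral away from $p$.
Finally, $\OO_{E(\zeta)}=\OO_E[\zeta]$ since $p$ is unramified in $E$.
\end{proof}

\subsection{Divisibility forced by a zero}

\begin{defn}
For $t\in\Z_p^\times$, we put
\[
Y(t):=p^{1-n}\sum_{\psi\in\Psi_n}\overline\psi(Nt)\,L(0,\chi\psi).
\]
\end{defn}

The sum is a trace from $E(\zeta)$ to $E$, so $Y(t)\in E$.
By Lemma \ref{lem:int} and the independence of characters, $Y$ is not identically zero.

We embed $E$ in $V=\C^{\Hom(E,\C)}$, with the norm $\|y\|^2=[E:\Q]^{-1}\sum_\sigma|y_\sigma|^2$.
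The inequality between arithmetic and geometric means gives
\begin{equation}\label{gap}
\|y\|\geq|{\rm N}_{E/\Q}\,y|^{1/[E:\Q]}\geq p^{n/g}\qquad(0\neq y\in\pp^n).
\end{equation}

\begin{prop}\label{prop:div}
If $L_p(s,\chi\omega\psi)=0$ for some $s\in\Z_p$ and some $\psi\in\Psi_n$, then $Y(t)\in\pp^n$ for every $t$.
\end{prop}
\begin{proof}
The polynomial $\Phi_{p^n}(u^{-s}(1+T))$ is a unit times a distinguished polynomial. It is irreducible over the unramified field $E_\pp$.
It has a root in common with $G$, so it divides $G$ in $\OO_{E_\pp}[[T]]$.
Now
\[
\Phi_{p^n}(u^{-s}\zeta)=\frac{u^{-sp^n}-1}{u^{-sp^{n-1}}\zeta^{p^{n-1}}-1}
\]
has valuation at least $n+1-\frac1{p-1}\geq n$.
As $\pp$ is totally ramified in $E(\zeta)$, we get $L(0,\chi\psi)\in\pp^n\OO_E[\zeta]$ from \eqref{DR} and Lemma \ref{lem:int}.
The trace of every power of $\zeta$ is divisible by $p^{n-1}$, and the claim follows.
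\end{proof}

\section{Functional equation and non-vanishing}

From now on all implied constants are effective and depend only on $p$.
We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$, also for $x\in\Q_p/\Z_p\subset\R/\Z$, and $d_r$ for the $r$-fold divisor function.
The group $U=1+p\Z_p$ carries its Haar probability measure.
We assume that $q\geq N$ and that $q$ is large in terms of $p$. Both hold under the hypotheses of Theorem \ref{thm:nonvan}.

\subsection{Kloosterman sums}

For $x\in\Z_p^\times$, put
\[
\Kl(x):=\sum_{x_1\cdots x_r\equiv x\ (q)}\ee\big((x_1+\dots+x_r)/q\big).
\]

\begin{lem}\label{lem:Kl}
We have
\[
\Kl(x)=q^{(r-1)/2}\sum_{\beta\in\Z_p^\times,\ \beta^r=x}c_q(\beta)\,\ee(r\beta/q),
\]
where $|c_q(\beta)|=|r|_p^{-1/2}$ and $c_q(\beta)$ depends on $\beta$ only modulo $p$.
\end{lem}
\begin{proof}
This is an instance of the $p$-adic stationary phase formula; see \cite{DF}. It is trivial for $r=1$.
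Write $x=x_0y^r$, with $x_0$ in a fixed finite set of representatives modulo $r$-th powers. Then
\[
\Kl(x)=q^{r-1}\int_{(\Z_p^\times)^{r-1}}\ee\big(yf(z)/q\big)\,dz,
\qquad f(z)=z_1+\dots+z_{r-1}+\frac{x_0}{z_1\cdots z_{r-1}},
\]
where $dz$ is the additive Haar measure.
The critical points of $f$ are the points $(\beta_0,\dots,\beta_0)$ with $\beta_0^r=x_0$.
The critical value is $r\beta_0$. The Hessian is $\beta_0^{-1}$ times a fixed matrix of determinant $r$.

For large $q$, only fixed small neighbourhoods of these points contribute.
By the Morse lemma, each contributes $\ee(ry\beta_0/q)$ times a Gauss integral of absolute value $|r|_p^{-1/2}q^{-(r-1)/2}$.
This Gauss integral depends on $\beta=y\beta_0$ only through its square class.
\end{proof}

For an integer $X\geq1$, let $B_X$ be the set of $\beta\in\Z_p^\times$ such that $\beta^r\in m\mu_{p-1}$ for some positive integer $m\leq X$.
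This integer $m=m(\beta)$ is unique, and each value of $m$ is taken at most $p-1$ times.
We normalize $Y$ by putting
\[
W(t):=N^{-1/2}q^{-(r-1)/2}\,Y(t)\in V.
\]

\begin{prop}\label{prop:exp}
\begin{itemize}
\item[(1)] $\|W(t)\|\ll(\log q)^r$ for all $t$.
\item[(2)] There are $b_\beta\in V$, with $\|b_\beta\|\ll d_r(m(\beta))/m(\beta)$ and $\|b_1\|\gg1$, such that for every $X$ and all $z\in U$,
\[
W(z^r)=\sum_{\beta\in B_X}b_\beta\,\ee(r\beta z/q)+R_X(z),
\qquad\int_U\|R_X\|^2\ll X^{-3/4}+q^{-3/4}.
\]
\end{itemize}
\end{prop}
\begin{proof}
Each embedding of $E$ extends to an automorphism of $\overline\Q$ fixing $\zeta$. It replaces $\chi$ by a character of the same form, with the same $N$.
So it suffices to treat one coordinate of $V$.

Write $L(s,\xi)=\sum a_mm^{-s}$, so that $|a_m|\leq d_r(m)$. For $\psi\in\Psi_n$ put $\lambda=\omega^i\psi$.
The Artin representation induced from $\xi$ has degree $r$ and conductor $N$, and is unramified at $p$.
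The functional equation, together with the behaviour of local constants under unramified twists, gives
\begin{equation}\label{FE}
L(0,\chi\psi)=w\,\pi^{-r}\sqrt N\,\psi(N)\,\tau(\lambda)^r\,L(1,\overline{\chi\psi}).
\end{equation}
Here $\tau(\lambda)=\sum_{x\bmod q}\lambda(x)\ee(x/q)$, and $w$ has absolute value $1$ and is independent of $\psi\in\Psi_n$.

Put $Z=Nq^{r+2}$ and $\alpha_m=\overline{a_m}\,\overline\omega^i(m)e^{-m/Z}/m$.
Move the contour in $\frac1{2\pi\sqrt{-1}}\int L(1+s,\overline{\chi\psi})\Gamma(s)Z^s\,ds$ to ${\rm Re}\,s=-1/2$, and use \eqref{convex} with $\eta=1/2$. This gives
\begin{equation}\label{trunc}
L(1,\overline{\chi\psi})=\sum_{p\nmid m}\alpha_m\overline\psi(m)+O(q^{-1}).
\end{equation}

We have $\tau(\lambda)^r=\sum_x\lambda(x)\Kl(x)$ for every character $\lambda$ modulo $q$, and this vanishes when $\lambda$ is imprimitive.
Orthogonality of the characters of order dividing $p^n$ therefore gives
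\begin{equation}\label{orth}
p^{1-n}\sum_{\psi\in\Psi_n}\overline\psi(y)\,\tau(\omega^i\psi)^r=p\sum_{x\in y\mu_{p-1}}\omega^i(x)\Kl(x).
\end{equation}
Combining \eqref{FE}, \eqref{trunc} and \eqref{orth}, we obtain
\begin{equation}\label{series}
W(t)=wp\pi^{-r}q^{-(r-1)/2}\sum_{p\nmid m}\alpha_m\sum_{x\in mt\mu_{p-1}}\omega^i(x)\Kl(x)+O(q^{-1/2}).
\end{equation}
Since $\sum|\alpha_m|\ll(\log Z)^r$ and $Z\leq q^{r+3}$, Lemma \ref{lem:Kl} implies (1).

For $t=z^r$, the same lemma turns the terms of \eqref{series} with $m\leq X$ into the main term of (2), with
\[
b_\beta=wp\pi^{-r}\alpha_{m(\beta)}\,\omega^i(\beta^r)\,c_q(\beta).
\]
The remainder comes from the terms $m>X$ and the error term in \eqref{trunc}.
The image of the Haar measure of $U$ under $z\mapsto z^r$ is at most $r$ times the Haar measure.
We apply Parseval's identity on $U$, and then enlarge $\Psi_n$ to all characters modulo $q$:
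\[
\int_U|R_X|^2\ll\frac1q\sum_{\psi\in\Psi_n}\Big|\sum_{m>X}\alpha_m\overline\psi(m)\Big|^2+q^{-2}
\ll\sum_{x\bmod q}\Big(\sum_{m>X,\ m\equiv x\ (q)}|\alpha_m|\Big)^2+q^{-2}.
\]
Use $d_r(m)\ll m^{1/48}$. The terms with $m\leq q$ contribute $O(X^{-3/4})$.
In each residue class, the terms with $m>q$ add up to $O(Z^{1/48}/q)=O(q^{-7/8})$. Together they contribute $O(q^{-3/4})$.
\end{proof}

\subsection{A small translation}

The elements of $B_X$ are algebraic integers.
Let $\nu:\overline\Q\to\Q$ be the normalized trace, that is, the $\Q$-linear map $\nu(\beta)=\Tr_{\Q(\beta)/\Q}(\beta)/[\Q(\beta):\Q]$.

\begin{lem}\label{lem:shift}
Let $r\in\{2,3\}$, let $X$ be large in terms of $p$, and put $\theta=X^{-1/3}$.
There is a constant $C_0$, depending only on $p$, such that the following hold when $n\geq\exp(C_0X)$.
\begin{itemize}
\item[(1)] The functions $z\mapsto\ee(r\beta z/q)$, for $\beta\in B_X$, are orthonormal on $U$.
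\item[(2)] There is $h\in p\Z_p$ such that $r\beta h/q$ lies within $\theta/2$ of $\theta\nu(\beta)$ in $\R/\Z$, for every $\beta\in B_X$.
\item[(3)] $\sum_{\beta\in B_X}\|b_\beta\|(1+|\nu(\beta)|)\ll X^{1/20}$.
\end{itemize}
\end{lem}
\begin{proof}
Consider $\alpha=\sum_{\beta\in B_X}l_\beta\beta$ with integers $|l_\beta|\leq X^2$.
It lies in the field generated by $\mu_{r(p-1)}$ and the $r$-th roots of $1,\dots,X$, which has degree at most $p\,r^{X+1}$.
Its conjugates have absolute value at most $pX^4$.
If $\alpha\neq0$, then
\begin{equation}\label{liou}
v_p(r\alpha)\leq1+\log_p|{\rm N}\alpha|\leq1+p\,r^{X+1}\log_p(pX^4)<n
\end{equation}
for a suitable $C_0$. In that case $h\mapsto\ee(r\alpha h/q)$ has mean zero on $p\Z_p$. This proves (1).

For (2), consider
\[
J(h)=\prod_{\beta\in B_X}\cos^{2X^2}\!\big(\pi(r\beta h/q-\theta\nu(\beta))\big).
\]
The function $\cos^{2X^2}(\pi x)$ is a trigonometric polynomial of degree $X^2$. Its coefficients are non-negative, and its constant term is at least $(2X^2+1)^{-1}$.
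Expand $J$ and average over $p\Z_p$.
By \eqref{liou}, only the terms with $\alpha=0$ survive, and for these the phase $\ee(-\theta\nu(\alpha))$ equals $1$.
Hence the mean of $J$ is at least $(2X^2+1)^{-pX}$.

If no $h$ satisfied (2), then
\[
J(h)\leq\cos^{2X^2}(\pi\theta/2)\leq\exp(-X^{4/3})
\]
for all $h$. This is a contradiction for large $X$.

For (3), suppose that some prime not dividing $r(p-1)$ occurs in $m(\beta)$ with exponent prime to $r$.
That prime is unramified in $\Q(\mu_{r(p-1)})$. So $T^r-\beta^r$ is irreducible over this field, and $\nu(\beta)=0$.
Otherwise $m(\beta)=m_0m_1^r$ with $m_0\mid(r(p-1))^r$, and $|\nu(\beta)|\leq m(\beta)^{1/r}\ll m_1$.
Since $d_r(m)\ll X^{1/48}$ for $m\leq X$, the sum in (3) is
\[
\ll X^{1/48}\Big(\sum_{m\leq X}m^{-1}+\sum_{m_1\leq X}m_1^{1-r}\Big)\ll X^{1/20}.
\]
The last step uses $r\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonvan}}

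Suppose that there is a zero. By Proposition \ref{prop:div}, all values of $Y$ lie in $\pp^n$.

\begin{proof}[Proof of (1)]
Choose $t$ with $Y(t)\neq0$. By \eqref{gap} and Proposition \ref{prop:exp}(1),
\[
q/p\leq\|Y(t)\|\ll\sqrt{Nq}\,(\log q)^2.
\]
Hence $q\ll N(\log q)^4$, and so $q\ll N(\log N)^4$. This contradicts the hypothesis when $C$ is large.
\end{proof}

\begin{proof}[Proof of (2)]
Here $1/g\geq(r-1)/2$. By \eqref{gap}, a difference of two values of $W$ is either zero or has norm at least
\[
\rho:=p^{-1}N^{-1/2}.
\]
Let $X=C_1N^2$, where the integer $C_1$ is large in terms of $p$, and take $C\geq C_0C_1$. We may assume $q\geq X$.
Let $\theta$ and $h$ be as in Lemma \ref{lem:shift}. For $z\in U$, put
\begin{align*}
\Delta(z)&=W((z+h)^r)-W(z^r),\\
\Delta_0(z)&=\sum_{\beta\in B_X}b_\beta\big(\ee(r\beta h/q)-1\big)\ee(r\beta z/q).
\end{align*}
Then $\Delta(z)-\Delta_0(z)=R_X(z+h)-R_X(z)$.

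By Lemma \ref{lem:shift}(2) and (3),
\[
\|\Delta_0(z)\|\ll\theta X^{1/20}=C_1^{-17/60}N^{-17/30}.
\]
For large $C_1$, we therefore have $\|\Delta_0(z)\|\leq\rho/2$ for all $z$.
As $\Delta(z)$ is either zero or of norm at least $\rho$, it follows that
\[
\|\Delta_0(z)\|\leq\|\Delta(z)-\Delta_0(z)\|\qquad(z\in U).
\]
Proposition \ref{prop:exp}(2) now gives $\int_U\|\Delta_0\|^2\ll X^{-3/4}$.

On the other hand $\nu(1)=1$, so $rh/q$ lies in $[\theta/2,3\theta/2]$ modulo $\Z$. By Lemma \ref{lem:shift}(1),
\[
\int_U\|\Delta_0\|^2\geq\|b_1\|^2\,|\ee(rh/q)-1|^2\gg X^{-2/3}.
\]
These two bounds are incompatible when $C_1$ is large.
\end{proof}

\begin{rem}
When $g(r-1)>2$, the gap $\rho$ becomes a negative power of $q$. The argument would then need $X$ to be a power of $q$, which is far outside the range of Lemma \ref{lem:shift}.
This is the reason for the restriction on $(r,g)$.
\end{rem}

\section{The case of cubic and quartic fields}

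\begin{proof}[Proof of Corollary \ref{cor:small}]
We use \S\ref{ss:H} for the CM-field $K=F(\mu_p)$, with $u=1+p$.
By \eqref{delta}, we must show that $e_{j,n}=0$. Suppose that $e_{j,n}>0$, so that $P_{j,n}$ lies in the support of $H^-$.

An open subgroup of $\Gamma$ acts trivially on $\varprojlim B_m$. Since $j\neq0$, the prime $P_{j,n}$ is not in the support of that module.
By \eqref{kummer}, it therefore divides the characteristic polynomial of an odd eigenspace of $\varprojlim\Cl(K_m)\otimes\Z_p$.
The main conjecture, proved by Wiles \cite{Wi}, identifies the roots of this polynomial with the zeros of the corresponding Deligne--Ribet power series of $F$.
Hence there are $s\in\Z_p$, an odd integer $i$ and $\psi\in\Psi_n$ with
\[
L_p(s,F,\omega^{i+1}\psi)=0.
\]

The quotient $\zeta_F(s)/\zeta(s)$ is a product of Hecke $L$-functions $L(s,\xi)$ of totally even characters, as follows.
\begin{itemize}
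\item If $F$ is quadratic over a real quadratic field $k$, there are two factors. They are given by the quadratic characters of $k/\Q$ and of $F/k$.
\item If $F$ is a non-cyclic cubic field, there is one factor. It is given by a cubic character of $\Q(\sqrt{D_F})$.
\item If $F$ is quartic with no quadratic subfield, there is one factor. It is given by a quadratic character of the cubic resolvent field.
\end{itemize}
For each factor, $N$ divides $D_F$ and the Dirichlet coefficients are rational integers.
So for $\chi=\xi\omega^i$ we have $E\subset\Q(\mu_{p-1})$. Thus $g=1$ if $p=3$, and $g\leq2$ if $p\in\{5,7\}$.

The $p$-adic $L$-function of $F$ factors in the same way.
Its Kubota--Leopoldt factor $L_p(s,\omega^{i+1}\psi)$ has no zero, because $3$, $5$ and $7$ are regular.
So one of the values $L_p(s,\chi\omega\psi)$ vanishes. This contradicts Theorem \ref{thm:nonvan}.

Finally, let $p$ and $F$ be as in (1). We have shown that $e_{j,m}=0$ unless $3^m\ll D_F(\log D_F)^4$.
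By \eqref{count}, $\sum_{j,m}e_{j,m}\leq\log_3D_K\ll\log D_F$.
The last assertion now follows from \eqref{delta}.
\end{proof}

\end{document}
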